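# GRAPHICAL MAJOR INDICES AND THE CONVEX ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract:** Foata and Zeilberger found the directed graphs whose major index and inversion number are equidistributed. We show that their theorem is the case of equality in an inequality valid for *every* directed graph: on each rearrangement class, the major index dominates the inversion number in the convex order. The difference of the variances is a third of the number of failures of transitivity. For graphs with real weights we determine exactly when the inequality holds on all classes with a prescribed last letter.

**Résumé :** Pour tout graphe orienté, l'indice majeur domine le nombre d'inversions dans l'ordre convexe, sur chaque classe de réarrangements. Le théorème de Foata et Zeilberger en est le cas d'égalité.

## 0. Introduction

One of the oldest surprises of enumerative combinatorics is MacMahon's discovery [Mac13] that adding up the positions of the descents of a word and counting its inversions lead to the same distribution. Foata [Fo68] explained it by a bijection, the *second fundamental transformation*. Foata and Zeilberger [FoZe96] then asked what remains when the order of the alphabet is replaced by an arbitrary relation.

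Let $X$ be a finite alphabet and let $U\subset X\times X$ be a relation, that is, a directed graph with loops allowed. For a word $w=x_1x_2\ldots x_m$ put
$$
\operatorname{maj}_U w=\sum_{i=1}^{m-1} i\,\chi\bigl((x_i,x_{i+1})\in U\bigr),\qquad
\operatorname{inv}_U w=\sum_{i<j}\chi\bigl((x_i,x_j)\in U\bigr),\tag{0.1}
$$
where $\chi$ is the truth value. (These statistics carry primes in [FoZe96].) The *rearrangement class* $R(\mathbf c)$ consists of the words in which each letter $x$ occurs $c(x)$ times. Their length is always denoted by $m$, and $R(\mathbf c;x)$ is the set of those that end with $x$. Variances refer to the uniform distribution on $R(\mathbf c)$.

The relation $U$ is *bipartitional* if $X$ can be cut into a sequence of blocks, some of them *underlined*, so that $(x,y)\in U$ exactly when the block of $x$ precedes that of $y$, or both letters lie in one underlined block. The main theorem of [FoZe96] says that $\operatorname{maj}_U$ and $\operatorname{inv}_U$ are equidistributed on every class if and only if $U$ is bipartitional. Han [Han96] proved that $U$ is bipartitional if and only if $U$ and its complement are both transitive.

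That theorem has been extended several times. Foata and Krattenthaler [FoKr95] let the end of the word play a role. Kasraoui [Ka09] treated sums of a major index and an inversion number, and Li and Zheng [LiZh26] classified joint distributions of such sums with descents. Grady and Poznanović [GrPo18] showed that equidistribution on a *single* class holds if and only if $U$ is *essentially bipartitional* there. This means that its restriction to the letters that occur can be made bipartitional by adding or deleting loops at letters that occur only once. On the way they proved that $\max\operatorname{maj}_U\ge\max\operatorname{inv}_U$ for every $U$.

These theorems single out the few graphs for which two distributions coincide. Our aim is to compare the two distributions for all graphs.

**Definition.** For real statistics $F,G$ on a finite set $R$, write $F\preceq G$ (the *convex order*) if $\sum_{w\in R}\varphi(F(w))\le\sum_{w\in R}\varphi(G(w))$ for every convex function $\varphi:\mathbb R\to\mathbb R$.

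A *defect* of $U$ in $x_1\ldots x_m$ is an ordered triple $(i,j,k)$ of distinct positions, not necessarily increasing, such that $(x_i,x_j)$ and $(x_j,x_k)$ are in $U$ while $(x_i,x_k)$ is not, or such that the same holds for the complement of $U$. The number of defects depends only on the class and is denoted by $\tau_U(\mathbf c)$.

**Theorem 1.** *For every relation $U$ we have $\operatorname{inv}_U\preceq\operatorname{maj}_U$ on each class $R(\mathbf c)$, and even on each $R(\mathbf c;x)$. Moreover,*
$$
\sum_{w\in R(\mathbf c)}q^{\operatorname{maj}_U w}-\sum_{w\in R(\mathbf c)}q^{\operatorname{inv}_U w}=(1-q)^2P(q),\tag{0.2}
$$
*where $P$ is a polynomial with non-negative integer coefficients, and*
$$
\operatorname{Var}\operatorname{maj}_U-\operatorname{Var}\operatorname{inv}_U=\frac{2P(1)}{|R(\mathbf c)|}=\frac{\tau_U(\mathbf c)}{3}.\tag{0.3}
$$

For example, take $U=\{(1,2),(2,3),(3,1)\}$ and the permutations of $123$. The two generating polynomials are $3+3q^3$ and $3q+3q^2$. Here $P=3+3q$, and there are six defects.

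Theorem 1 is proved in sections 1 and 2, with an explicit formula for $P$. In section 3 we deduce both halves of the theorems of Foata–Zeilberger and Grady–Poznanović. Their hypothesis of equidistribution can now be weakened to the equality of the two variances, or of the two generating polynomials at a single positive $q\ne1$. Section 4 realizes the inequality by a random version of the second fundamental transformation.

To see how far the inequality extends, replace the indicator of $U$ in (0.1) by an arbitrary *weight* $u:X\times X\to\mathbb R$. This defines $\operatorname{maj}_u$ and $\operatorname{inv}_u$.

**Theorem 2.** *Let $u,v,s$ be weights. Then $\operatorname{inv}_s\preceq\operatorname{maj}_u+\operatorname{inv}_v$ on every $R(\mathbf c;x)$ if and only if $s=u+v$ and, for all letters $x,y,z$,*
$$
u(z,x)>u(y,x)\ \Longrightarrow\ s(z,y)-s(y,z)\le u(z,x)-u(y,x).\tag{0.4}
$$
*The two statistics are equidistributed on every $R(\mathbf c;x)$ if and only if $s=u+v$ and* (0.4) *holds with "$=$" in place of "$\le$".*

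The proof is in section 5. Sections 6 and 7 draw two more consequences from (0.3).

The first says that nearly equal variances force a nearly bipartitional graph. Fix a word $x_1\ldots x_m$ of $R(\mathbf c)$. Let $\Gamma_U$ be the loopless directed graph on $\{1,\ldots,m\}$ with an arc $i\to j$ when $(x_i,x_j)\in U$. Call a loopless graph bipartitional if it is so after suitable loops are added. Let $d$ be the least number of pairs $\{i,j\}$ on which $\Gamma_U$ must be modified to become bipartitional.

**Theorem 3.** *For $m\ge1$ we have*
$$
\frac{d^2}{576\,m}\le\operatorname{Var}\operatorname{maj}_U-\operatorname{Var}\operatorname{inv}_U\le 2md .
$$
*The lower bound is best possible up to the constant.*

The second allows the two statistics to come from different graphs.

**Theorem 4.** *The statistics $\operatorname{maj}_U$ and $\operatorname{inv}_V$ are equidistributed on every class if and only if $U$ and $V$ are bipartitional, with the same blocks and the same underlined blocks, possibly in different orders.*

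## 1. Notations and the exchange identity

In this section $u$ and $v$ are arbitrary weights, $s=u+v$, and $\operatorname{stat}=\operatorname{maj}_u+\operatorname{inv}_v$. For three letters $y,z,x$ put
$$
\eta=u(z,x)-u(y,x),\qquad \theta=\eta-s(z,y)+s(y,z),\qquad \kappa(y,z;x)=\eta\,\theta.\tag{1.1}
$$
Exchanging $y$ and $z$ changes the signs of $\eta$ and $\theta$ and preserves $\kappa$. Hence (0.4) says exactly that $\kappa\ge0$.

We shall pass from $\operatorname{inv}_s$ to $\operatorname{stat}$ through a chain of intermediate statistics. Each step changes the values two at a time and keeps their sum, as in the classical theory of majorization [HLP34, chap. II]. For $m\le2$ the two statistics coincide, so assume $m\ge3$. For $w=x_1\ldots x_m$ and $1\le j\le k\le m-1$ define
$$
D_{k,j}(w)=\sum_{i=1}^{j}\bigl(u(x_j,x_{k+1})-u(x_i,x_{k+1})\bigr),\qquad
H_{k,j}=\operatorname{inv}_s+D_{k,j}+\sum_{l=k+1}^{m-1}D_{l,l}.
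$$
We have $D_{k,1}=0$ and $\sum_l D_{l,l}=\operatorname{maj}_u-\operatorname{inv}_u$. Therefore
$$
H_{m-1,1}=\operatorname{inv}_s,\qquad H_{k,k}=H_{k-1,1}\quad(k\ge2),\qquad H_{1,1}=\operatorname{stat}.\tag{1.2}
$$
For $1\le j<k\le m-1$, the *step* $(k,j)$ is the passage from $H_{k,j}$ to $H_{k,j+1}$. Given a step and a word $w$, let $w'$ be $w$ with its letters in positions $j$ and $j+1$ exchanged. Put $h=H_{k,j}(w)$, and let $\eta,\theta$ be the numbers (1.1) for $(y,z,x)=(x_j,x_{j+1},x_{k+1})$.

**Lemma 1.1.** *With these notations,*
$$
H_{k,j}(w')=h+j\eta-\theta,\qquad H_{k,j+1}(w)=h+j\eta,\qquad H_{k,j+1}(w')=h-\theta.
$$

*Proof.* If $l>k$, then $l\ge j+2$. The exchange affects neither $x_l$, nor $x_{l+1}$, nor the multiset of the first $l$ letters, so $D_{l,l}(w')=D_{l,l}(w)$. It does not affect $x_{k+1}$ either, so $D_{k,j}(w')-D_{k,j}(w)=(j-1)\eta$. Also
$$
\operatorname{inv}_s w'-\operatorname{inv}_s w=s(z,y)-s(y,z)=\eta-\theta.
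$$
Adding these gives the first formula. The second follows from
$$
D_{k,j+1}(w)-D_{k,j}(w)=(j+1)u(z,x)-u(z,x)-j\,u(y,x)=j\eta.
$$
The same difference for $w'$ is $-j\eta$, which gives the third. ∎

For any function $\varphi$ put
$$
\Delta_{k,j}(w)=\varphi(h+j\eta)+\varphi(h-\theta)-\varphi(h)-\varphi(h+j\eta-\theta).
$$
By the lemma, this is the change in the total contribution of $w$ and $w'$ during the step. In particular $\Delta_{k,j}(w')=\Delta_{k,j}(w)$.

**Proposition 1.2.** *Let $R$ be $R(\mathbf c)$ or $R(\mathbf c;x)$. For every function $\varphi$,*
$$
\sum_{w\in R}\bigl(\varphi(\operatorname{stat}w)-\varphi(\operatorname{inv}_s w)\bigr)=\frac12\sum_{1\le j<k\le m-1}\ \sum_{w\in R}\Delta_{k,j}(w).\tag{1.3}
$$
*If $\kappa\ge0$, then $\operatorname{inv}_s\preceq\operatorname{stat}$ on $R$, and the following are equivalent:*

(i) *the two statistics are equidistributed on $R$;*

(ii) *the left side of* (1.3) *vanishes for one strictly convex $\varphi$;*

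(iii) *$\kappa(x_j,x_{j+1};x_{k+1})=0$ for all $w\in R$ and all steps $(k,j)$.*

*Proof.* Since $j+1<m$, the map $w\mapsto w'$ is an involution of $R$. Thus
$$
\sum_{w\in R}\bigl(\varphi(H_{k,j+1}(w))-\varphi(H_{k,j}(w))\bigr)=\frac12\sum_{w\in R}\Delta_{k,j}(w).
$$
Summing over all steps and using (1.2) gives (1.3).

If $\eta\theta=0$, then $\Delta_{k,j}(w)=0$ whatever $\varphi$ is. If $\eta\theta>0$, the numbers $h$ and $h+j\eta-\theta$ lie strictly between $h-\theta$ and $h+j\eta$, and the two pairs have the same sum. Then $\Delta_{k,j}(w)\ge0$ for convex $\varphi$, with strict inequality for strictly convex $\varphi$. This proves the convex order and (ii) ⇒ (iii) ⇒ (i). The implication (i) ⇒ (ii) is clear. ∎

**Proposition 1.3.** *Let $x_1\ldots x_m$ be any word of $R(\mathbf c)$. The two statistics have the same mean, and*
$$
\operatorname{Var}\operatorname{stat}-\operatorname{Var}\operatorname{inv}_s=\frac16\sum\kappa(x_i,x_j;x_k),\tag{1.4}
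$$
*the sum being over all ordered triples of distinct positions.*

*Proof.* For $\varphi(t)=t$ every $\Delta_{k,j}(w)$ vanishes. For $\varphi(t)=t^2$ it equals $2j\eta\theta$. The mean $\bar\kappa$ of $\kappa(x_j,x_{j+1};x_{k+1})$ over $R(\mathbf c)$ does not depend on the step: it is the sum in (1.4) divided by $m(m-1)(m-2)$. By (1.3) the difference of the variances is
$$
\bar\kappa\sum_{1\le j<k\le m-1}j=\binom m3\bar\kappa.\qquad∎
$$

## 2. The proof of Theorem 1

Take $v=0$ and let $u=s$ be the indicator of $U$. Then $\eta\in\{-1,0,1\}$. We have $\eta=1$ exactly when $(z,x)\in U$ and $(y,x)\notin U$, and in that case
$$
\theta=\chi\bigl((y,z)\in U\bigr)+\chi\bigl((z,y)\notin U\bigr)\in\{0,1,2\}.\tag{2.1}
$$
By the symmetry in $y$ and $z$, it follows that $\kappa\ge0$. Proposition 1.2 gives the convex order.

For $\varphi(t)=q^t$ we have
$$
\Delta_{k,j}(w)=q^{h-\theta}(1-q^{j\eta})(1-q^\theta).
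$$
Words with $\eta=0$ contribute nothing, and $w\mapsto w'$ matches the words having $\eta=1$ with those having $\eta=-1$. Write $[n]=(1-q^n)/(1-q)$. Then (1.3) becomes (0.2), with
$$
P(q)=\sum_{1\le j<k\le m-1}\ \sum_{w\in R(\mathbf c),\ \eta=1}q^{h-\theta}\,[j]\,[\theta].\tag{2.2}
$$
This is a Laurent polynomial with non-negative integer coefficients. It has no negative powers of $q$, because $(1-q)^2P$ has none.

Differentiating (0.2) twice at $q=1$ and using the equality of the means gives the first half of (0.3).

For the second half, consider the triples in (1.4) with $\eta=1$. The first term of (2.1) counts those with
$$
(y,z)\in U,\quad (z,x)\in U,\quad (y,x)\notin U,
$$
and the second counts those with
$$
(z,y)\notin U,\quad (y,x)\notin U,\quad (z,x)\in U.
$$
Together they count each defect once. The triples with $\eta=-1$ contribute the same amount. So the sum in (1.4) is $2\tau_U(\mathbf c)$. ∎

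## 3. The case of equality

**Lemma 3.1.** *We have $\tau_U(\mathbf c)=0$ if and only if $U$ is essentially bipartitional on $R(\mathbf c)$.*

*Proof.* We may assume that every letter occurs. Loops at letters that occur once do not affect $\tau_U(\mathbf c)$, so the "if" part follows from Han's criterion.

Conversely, let $\tau_U(\mathbf c)=0$. There cannot be distinct letters $x,y,z$ with both arcs between $x$ and $y$ and no arc between $x$ and $z$. Indeed, $(x,y,z)$ would give a defect if $(y,z)\in U$, and $(y,z,x)$ would give one otherwise.

At each letter $x$ with $c(x)=1$, put a loop if and only if $x$ is joined to some other letter by both arcs. We check the transitivity of the new relation and of its complement. Triples $(x,x,y)$ and $(x,y,y)$ impose nothing. Triples of distinct letters, and triples $(x,y,x)$ with $y\ne x$ and $c(x)\ge2$, are covered by $\tau_U(\mathbf c)=0$. Triples $(x,y,x)$ with $c(x)=1$ are covered by the choice of loops and the previous paragraph. Han's criterion now applies. ∎

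Combining Proposition 1.2, formulas (0.2) and (0.3), and this lemma, we obtain the following.

**Corollary 3.2.** *Fix a class $R(\mathbf c)$ and a strictly convex function $\varphi$. If $U$ is essentially bipartitional on $R(\mathbf c)$, then $\operatorname{maj}_U$ and $\operatorname{inv}_U$ are equidistributed there. Otherwise*
$$
\sum_{w\in R(\mathbf c)}\varphi(\operatorname{maj}_U w)>\sum_{w\in R(\mathbf c)}\varphi(\operatorname{inv}_U w).
$$

The second theorem of [FoZe96], which takes the end of the word into account, is also the case of equality in an inequality. For any $B\subset X$ let $|w|_B$ be the number of letters of $w$ that lie in $B$.

**Corollary 3.3.** *For every $U$ and $B$, on every class,*
$$
\operatorname{inv}_U w+|w|_B\ \preceq\ \operatorname{maj}_U w+m\,\chi(x_m\in B).
$$
*These statistics are equidistributed on $R(\mathbf c)$ if and only if $U$ is essentially bipartitional there and, for all letters $z\in B$ and $y\notin B$ that occur, $(z,y)\in U$ and $(y,z)\notin U$.*

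*Proof.* As in [FoZe96, section 8], adjoin a letter $\star$, and add the arcs $(z,\star)$ for $z\in B$. The two statistics become the inversion number and the major index of $w\star$. Apply Proposition 1.2 to the words $w\star$. Its condition (iii) for the triples without $\star$ says that $\tau_U(\mathbf c)=0$. By (2.1), the vanishing of $\kappa(y,z;\star)$ is the remaining condition. ∎

When $U$ is bipartitional and $B$ is the union of its underlined blocks, the last condition, imposed on all classes, is the *compatibility* of [FoZe96].

## 4. A random second fundamental transformation

Return to the weights of section 1 and suppose that $\kappa\ge0$. Starting from a word $w$, run through the steps $(k,j)$ for $k=m-1,m-2,\ldots,2$ and, for each $k$, for $j=1,\ldots,k-1$. At each step compute $\eta$ and $\theta$ from the current word. If $\eta=0$, do nothing. Otherwise exchange the letters in positions $j$ and $j+1$ with probability
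$$
p=\frac{j\eta}{j\eta+\theta}\in(0,1].
$$
Let $\Psi(w)$ be the final word. For a relation, $p$ is one of the numbers $1$, $j/(j+1)$, $j/(j+2)$.

**Proposition 4.1.** *The random map $\Psi$ preserves the uniform distribution on each $R(\mathbf c;x)$. For every word $w$,*
$$
\mathbb E\,\operatorname{stat}\Psi(w)=\operatorname{inv}_s w .
$$
*If $\kappa=0$ identically, then $\Psi$ is a bijection carrying $\operatorname{inv}_s$ to $\operatorname{stat}$.*

*Proof.* The probability $p$ is the same for $w$ and $w'$. Each step therefore has a symmetric transition matrix and preserves the uniform distribution.

If $H_{k,j}$ has the value $h$ before the step, then by Lemma 1.1 the expectation of $H_{k,j+1}$ after it is
$$
(1-p)(h+j\eta)+p(h-\theta)=h.
$$
This also holds for $\eta=0$, with $p=0$. Now use (1.2). If $\kappa=0$, then $p$ is always $0$ or $1$, and each step is an involution. ∎

For the cyclic triangle of the introduction, the word $123$ has two inversions. It stays fixed with probability $2/3$, with major index $3$. Otherwise it becomes $213$, with major index $0$.

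For the usual order, the steps with a given $k$ cut $x_1\ldots x_k$ before each letter that lies on the same side of $x_{k+1}$ as $x_1$. They then move the first letter of each factor to its end. In that case $\Psi$ is the inverse of the transformation of [Fo68].

## 5. Weighted graphs and the proof of Theorem 2

Both "if" parts are contained in Proposition 1.2.

Conversely, suppose that the convex order holds on every $R(\mathbf c;x)$. Apply it to the set consisting of the single word $yx$, with $\varphi(t)=\pm t$. This gives $s(y,x)=u(y,x)+v(y,x)$.

Next take $y\ne z$ and the set $\{yzx,zyx\}$, with $\varphi(t)=t^2$. There is only one step, and the right side of (1.3) is $2\kappa(y,z;x)$. Hence $\kappa(y,z;x)\ge0$, with equality if the statistics are equidistributed. For $y=z$ we have $\kappa=0$ in any case. ∎

Three special cases deserve mention.

1) Condition (0.4) holds whenever $u$ takes integer values and $|s(z,y)-s(y,z)|\le1$ for all $y,z$. So the convex order of Theorem 1 extends to directed multigraphs in which opposite multiplicities differ by at most one.

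2) In particular, for any relations $U\subset S$,
$$
\operatorname{inv}_S\preceq\operatorname{maj}_U+\operatorname{inv}_{S\setminus U}.
$$
By Proposition 1.2, these statistics are equidistributed on a given class $R(\mathbf c)$ if and only if
$$
(z,x)\in U,\ (y,x)\notin U\ \Longrightarrow\ (z,y)\in S,\ (y,z)\notin S
$$
for all letters $x,y,z$ taken from three distinct positions. Imposed on all classes at once, this is Kasraoui's criterion [Ka09].

3) Some condition on the weights is needed. On an alphabet of real numbers take $u(x,y)=s(x,y)=x-y$. Then $\theta=-\eta$, and (1.3) shows that the inequality is reversed.

## 6. A proof of Theorem 3

For tournaments, a bound of this kind on the number of cyclic triangles is due to Fox and Sudakov [FoSu08]. For general directed graphs we adapt the pivoting method of Ailon, Charikar and Newman [ACN08].

Call a set of three vertices of $\Gamma_U$ *bad* if it carries a defect, and let $t$ be the number of bad triples. Then $t\le\tau_U(\mathbf c)\le6t$. Each bad triple must contain a modified pair, so $t\le md$. With (0.3) this gives the upper bound. For the lower bound it suffices to prove that $d^2\le192\,mt$.

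Fix a real number $K>0$. We arrange the vertices in a sequence of blocks by the following recursive procedure, applied first to the whole vertex set. Let $S$ be a non-empty set of $n$ vertices.

If $n\le K$, make $S$ one block. This modifies at most $nK/2$ pairs. The sets so treated are disjoint, so their total cost is at most $mK/2$.

If $n>K$, we split $S$. A vertex $a\in S$ divides the other vertices of $S$ into four sets $S_{\rm in},S_{\rm out},S_0,S_2$. They consist of the vertices joined to $a$ only by an arc towards $a$, only by an arc from $a$, by no arc, and by both arcs. Call $a$ *balanced* if $S_{\rm in}$ and $S_{\rm out}$ each have at most $7n/8$ elements.

If $k\ge1$ vertices have $|S_{\rm out}|>7n/8$, then counting the pairs that meet them gives
$$
\frac{7nk}{8}<\binom k2+k(n-k),
$$
so $k<n/4$. The same holds for $S_{\rm in}$. Thus at least $n/2$ vertices are balanced. If $S$ contains $t(S)$ bad triples, we can choose a balanced vertex $a$ lying in $b\le6t(S)/n$ of them.

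List, in this order, the blocks obtained recursively from $S_{\rm in}$, the non-underlined block $S_0$, the underlined block $S_2$, and the blocks obtained recursively from $S_{\rm out}$. Add $a$ to the larger of the two middle blocks (to either one in case of a tie), and omit empty blocks.

Consider a pair $\{y,z\}\subset S\setminus\{a\}$ contained neither in $S_{\rm in}$ nor in $S_{\rm out}$. If $\{a,y,z\}$ is not bad, the graph on it is bipartitional, by Lemma 3.1. The pair then cannot have one element in $S_0$ and the other in $S_2$. In every other case the positions of $y$ and $z$ relative to $a$ determine the arcs between them, and these are the arcs prescribed by our list. So at most $b$ such pairs are modified. The number of modified pairs containing $a$ is
$$
\min(|S_0|,|S_2|)\le|S_0|\,|S_2|\le b.
$$
The splitting therefore costs at most $2b\le12\,t(S)/n$.

Charge $12/n$ to each bad triple in $S$. The sets that are split and contain a given triple are nested. Their sizes exceed $K$ and shrink by a factor of at most $7/8$ each time. So each triple is charged at most $96/K$ in all, and
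$$
d\le\frac{mK}2+\frac{96\,t}K .
$$
Taking $K=\sqrt{192\,t/m}$, or letting $K\to0$ if $t=0$, gives $d^2\le192\,mt$.

For sharpness, let $3k$ divide $m$. Form a tournament from $m/3k$ groups of $3k$ vertices, with all arcs between groups going from left to right. Divide each group into three transitive parts of size $k$ that beat one another cyclically. A group contains $k^3$ cyclic triangles, and a pair lies in at most $k$ of them. Reversing the $k^2$ arcs between two of its parts destroys them all. Hence $d=mk/3$ and $\tau_U(\mathbf c)=2mk^2$, so the difference of the variances is $6d^2/m$. ∎

## 7. Two relations and the proof of Theorem 4

Say that $U$ and $V$ have the same *underlying multigraph* if they have the same loops and the same number of arcs between any two distinct letters.

**Proposition 7.1.** *If $U$ and $V$ have the same underlying multigraph, then $\operatorname{Var}\operatorname{inv}_V\le\operatorname{Var}\operatorname{maj}_U$ on each class. Equality holds if and only if $\tau_U(\mathbf c)=\tau_V(\mathbf c)=0$.*

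*Proof.* In $\Gamma_U$ put $\varepsilon_{ij}=\chi(i\to j)-\chi(j\to i)$, and call the pair $\{i,j\}$ *one-way* if $\varepsilon_{ij}\ne0$. The graphs $\Gamma_U$ and $\Gamma_V$ have the same one-way pairs; let $N$ be their number.

Order the vertices uniformly at random, and let $\xi_{ij}$ be $1$ if $i$ precedes $j$ and $-1$ otherwise. Up to an additive constant, $\operatorname{inv}_U$ equals $\frac12\sum_{i<j}\varepsilon_{ij}\xi_{ij}$. The signs have mean zero, the signs of disjoint pairs are independent, and $\mathbb E\,\xi_{ij}\xi_{ik}=1/3$ for distinct $i,j,k$. Hence
$$
\operatorname{Var}\operatorname{inv}_U=\frac N4+\frac16\sum_T\gamma_U(T),
$$
where $T=\{i,j,k\}$ runs over the sets of three vertices and
$$
\gamma_U(T)=\varepsilon_{ij}\varepsilon_{ik}+\varepsilon_{ji}\varepsilon_{jk}+\varepsilon_{ki}\varepsilon_{kj}.
$$
Let $\tau_U(T)$ be the number of defects carried by $T$. By (0.3),
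$$
\operatorname{Var}\operatorname{maj}_U-\operatorname{Var}\operatorname{inv}_V=\frac16\sum_T\bigl(2\tau_U(T)+\gamma_U(T)-\gamma_V(T)\bigr).\tag{7.1}
$$

Suppose first that $T$ contains at most one one-way pair. Then $\gamma_U(T)=\gamma_V(T)=0$. On $T$ the two graphs are equal or are reverses of each other, so $\tau_U(T)=\tau_V(T)$.

The remaining possibilities are the following.

| one-way arcs of $T$ | $\gamma$ | $\tau$ |
|---|---|---|
| three, transitive | $1$ | $0$ |
| three, cyclic | $-3$ | $6$ |
| two, with a common head or tail | $1$ | $0$ |
| two, forming a directed path | $-1$ | $3$ |

Here $2\tau_U(T)+\gamma_U(T)\ge1\ge\gamma_V(T)$. The first inequality is an equality exactly when $\tau_U(T)=0$, and the second exactly when $\tau_V(T)=0$.

So each term of (7.1) is non-negative, and it vanishes exactly when $\tau_U(T)=\tau_V(T)=0$. ∎

Now suppose that $\operatorname{maj}_U$ and $\operatorname{inv}_V$ are equidistributed on every class. The classes of length two show that $U$ and $V$ have the same underlying multigraph. By Proposition 7.1 and Han's criterion, both are bipartitional. The multigraph determines the blocks, since two letters lie in different blocks exactly when a single arc joins them. The loops determine which blocks are underlined.

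Conversely, let $U$ have blocks $B_1,\ldots,B_r$, with $\beta_l=1$ if $B_l$ is underlined and $\beta_l=0$ otherwise. Put $m_l=\sum_{x\in B_l}c(x)$ and $[n]!=[1][2]\cdots[n]$. By [FoZe96, Proposition 2.1],
$$
\sum_{w\in R(\mathbf c)}q^{\operatorname{inv}_U w}=\frac{[m]!}{\prod_x c(x)!}\ \prod_{l=1}^r\frac{m_l!}{[m_l]!}\,q^{\beta_l\binom{m_l}2}.
$$
This does not depend on the order of the blocks. So $\operatorname{inv}_V$ is equidistributed with $\operatorname{inv}_U$, and hence with $\operatorname{maj}_U$. Theorem 4 follows. ∎

**Remark:** Does $\operatorname{inv}_V\preceq\operatorname{maj}_U$ hold on every class $R(\mathbf c)$ whenever $U$ and $V$ have the same underlying multigraph? We have not been able to decide. Theorem 1 is the case $V=U$, and Proposition 7.1 is the case $\varphi(t)=t^2$. By Theorem 2, the inequality cannot hold with the last letter prescribed unless $V=U$.

## References

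[ACN08] N. Ailon, M. Charikar and A. Newman, "Aggregating inconsistent information: ranking and clustering," *J. ACM*, **55**, 2008, article 23.

[Fo68] D. Foata, "On the Netto inversion number of a sequence," *Proc. Amer. Math. Soc.*, **19**, 1968, p. 236–240.

[FoKr95] D. Foata and C. Krattenthaler, "Graphical major indices, II," *Sém. Lothar. Combin.*, **34**, 1995, B34k.

[FoSu08] J. Fox and B. Sudakov, "Unavoidable patterns," *J. Combin. Theory Ser. A*, **115**, 2008, p. 1561–1569.

[FoZe96] D. Foata and D. Zeilberger, "Graphical major indices," *J. Comput. Appl. Math.*, **68**, 1996, p. 79–101; arXiv:math/9406220.

[GrPo18] A. Grady and S. Poznanović, "Graphical Mahonian statistics on words," *Electron. J. Combin.*, **25** (1), 2018, P1.1.

[Han96] G.-N. Han, "Ordres bipartitionnaires et statistiques sur les mots," *Electron. J. Combin.*, **3** (2), 1996, R3.

[HLP34] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, Cambridge Univ. Press, 1934.

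[Ka09] A. Kasraoui, "A classification of Mahonian maj-inv statistics," *Adv. in Appl. Math.*, **42**, 2009; arXiv:0804.2145.

[LiZh26] T. X. Li and Y. Zheng, "Graphical descent–maj–inv distributions: classification and $q$-hit polynomials," arXiv:2612.10295, 2026.

[Mac13] P. A. MacMahon, "The indices of permutations and the derivation therefrom of functions of a single variable associated with the permutations of any assemblage of objects," *Amer. J. Math.*, **35**, 1913.
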